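\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper, hmargin=3cm, vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bT}{\mathbb T}
\newcommand{\bD}{\mathbb D}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{Notes on generalized analytic continuation.\\ The compatibility problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note settles the compatibility problem for three classical ways of continuing a function across a natural boundary: pseudocontinuation, the almost periodic continuation of Bochner and Bohnenblust, and Gonchar's continuation by rapidly convergent rational functions. We show that no two of them are compatible, and give sharp conditions under which they agree. Along the way, we extend Gonchar's convergence theorem for Pad\'e approximants to the boundary.
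\end{abstract}

\section{Introduction}

This note compares three ways of attaching to a function $f_+$ in the unit disk $\bD_+$ a meromorphic function $f_-$ in the exterior disk $\bD_-$, when the circle $\bT$ may be a natural boundary for $f_+$.

\begin{itemize}
\item We call $f_-$ a {\em pseudocontinuation} of $f_+$ if the two functions have finite and equal angular limits a.e.\ on $\bT$ (Shapiro; see~\cite{DSS}).

\item We call $f_-$ the {\em almost periodic continuation} of $f_+$ if
\begin{equation}\label{eq:pair}
f_+(z)=\sum_{n\ge 0} a(n) z^n, \qquad f_-(z)=-\sum_{n<0} a(n) z^n
\end{equation}
for a Bohr almost periodic sequence $a$ on $\bZ$ (Bochner--Bohnenblust~\cite{BB}).

\item We call $f_-$ a {\em Gonchar continuation} of $f_+$ if there are closed disks $K_\pm\subset\bD_\pm$, free of poles of $f_\pm$, and rational functions $r_n$ of degree at most $n$ such that
\[
\max_{K_+}|f_+-r_n|^{1/n}\to 0, \qquad \max_{K_-}|f_--r_n|^{1/n}\to 0.
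\]
\end{itemize}

In each case $f_+$ determines $f_-$. This follows from the Luzin--Privalov theorem, from the recurrence of almost periodic sequences, and from Gonchar's theorem~\cite{G68}, respectively. The model for all three is the {\em Poincar\'e series}
\begin{equation}\label{eq:poincare}
\sum_{j\ge 1}\frac{c_j}{1-\bar\zeta_j z}, \qquad \zeta_j\in\bT,\quad \sum_j|c_j|<\infty.
\end{equation}
Its sum in $\bD_-$ is both the pseudocontinuation and the almost periodic continuation of its sum in $\bD_+$. If $|c_j|^{1/j}\to0$, it is the Gonchar continuation as well.

Two methods are {\em compatible} if they give the same $f_-$ whenever both apply. Compatibility is a central problem of the theory developed in the book of Ross and Shapiro~\cite{RS}. Each of our three methods is compatible with ordinary analytic continuation~\cite{G72, RS}. To our knowledge, it has remained open whether they are compatible with one another. The answer is negative for each pair.

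We first construct an almost periodic sequence for which $f_+$ has a pseudocontinuation different from $f_-$ (Theorem~\ref{thm:ap}). The function $f_+$ can be taken arbitrarily close to weak $H^1$, but not in weak $H^1$ (Theorem~\ref{thm:weak}).

Next, we prove that rapidly convergent rational functions converge in measure on $\bT$ to the angular boundary values (Theorem~\ref{thm:boundary}). Hence a Gonchar continuation never has a jump across $\bT$.

Nevertheless, it may differ from the other two continuations. The last section shows that this happens for Poincar\'e series with any prescribed subexponential decay of the coefficients, and never when the decay is exponential (Theorem~\ref{thm:poincare}).

Throughout, $m$ is the normalized Lebesgue measure on $\bT$, and $\lesssim$ denotes an inequality up to an absolute constant. For a complex measure $\nu$ on $\bT$, put
\[
\cC\nu(z)=\int_\bT\frac{{\rm d}\nu(t)}{1-\bar t z}, \qquad z\notin\bT.
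\]
This is the pair~\eqref{eq:pair} with $a=\widehat\nu$. Trigonometric polynomials are identified with Laurent polynomials. For a polynomial $P$, we write $\|P\|=\max_\bT|P|$. Since the Mahler measure is multiplicative and lies between $2^{-\deg P}\|P\|$ and $\|P\|$, algebraic polynomials satisfy
\begin{equation}\label{eq:mahler}
\|PQ\|\ge 2^{-\deg P-\deg Q}\,\|P\|\,\|Q\|.
\end{equation}

\section{Almost periodic coefficients}

\subsection{Periodization}

\begin{lemma}\label{lemma:per}
Let $\psi\ne0$ be a trigonometric polynomial, let $N>2\deg\psi$, and let $b(n)=\sum_{j\in\bZ}\widehat\psi(n-jN)$. Then $\max|b|=\max|\widehat\psi|$, and the sequence $b-\widehat\psi$ generates by~\eqref{eq:pair} the functions
\[
\frac{z^N\psi(z)}{1-z^N}\in H^{1/2}(\bD_+), \qquad
\frac{\psi(z)}{1-z^N}\in H^{1/2}(\bD_-).
\]
If $N$ is large enough, their common modulus $u$ on $\bT$ satisfies
\[
m\{u>\la\}\le\frac1\la\int_\bT|\psi|\dd m \quad (\la>0), \qquad
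\int_\bT u^{1/2}\dd m\le 3\int_\bT|\psi|^{1/2}\dd m.
\]
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lemma:per}}:
The translates of $\widehat\psi$ in the definition of $b$ have disjoint supports. Those with $j\ge1$ are supported by the positive integers, and those with $j\le-1$ by the negative ones. Summing two geometric series gives the formulas.

Now split $\bT$ into $N$ equal arcs, each of which is mapped onto $\bT$ by $t\mapsto t^N$, and replace $|\psi|$ by its maximum on each arc. We have $m\{t\colon|1-t|<x\}\le x/2$, and therefore $\int|1-t|^{-1/2}\dd m\le\sqrt2$. For large $N$, the upper Riemann sums of $|\psi|$ and $|\psi|^{1/2}$ are at most twice the integrals. Both estimates follow. \hfill$\Box$

\subsection{Do the boundary values have to match?}

If $a$ is periodic, then $f_+$ and $f_-$ are the same rational function. A uniform limit of periodic sequences may behave quite differently.

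\begin{theorem}\label{thm:ap}
Let $\omega\ge1$ be a function on $(0,\infty)$ increasing to $\infty$. There exists a uniform limit $a$ of periodic sequences such that the functions~\eqref{eq:pair} belong to $H^p(\bD_\pm)$ for every $p<1$,
\begin{equation}\label{eq:distr}
m\{|f_\pm|>\la\}\lesssim\frac{\omega(\la)}{\la}, \qquad \la>0,
\end{equation}
and $f_+-f_-=1$ a.e.\ on $\bT$.
\end{theorem}

Thus $f_+$ has a pseudocontinuation of bounded type, namely $f_-+1$, and it is not the almost periodic continuation. The factor $\omega$ cannot be dropped.

\begin{theorem}\label{thm:weak}
Let $a$ be almost periodic. Suppose that $f_+$ belongs to the Smirnov class and that $m\{|f_+|>\la\}\le A/\la$ for large $\la$. Then $f_\pm$ are the sums of a Poincar\'e series with $\sum_j|c_j|\le\pi A$. In particular, $f_-$ is the pseudocontinuation of $f_+$.
\end{theorem}

The closest earlier result is due to Breuer and Simon~\cite{BS}. Suppose that $f_+$ has bounded coefficients and that $\sup_{r<1}\int_I|f_+(rt)|\dd m(t)<\infty$ for an open arc $I$. They proved that every two-sided pointwise limit of the shifts $a(\cdot+n_j)$, $n_j\to+\infty$, generates two functions which continue each other across $I$. An almost periodic sequence is such a limit of itself, and the function $f_+$ from Theorem~\ref{thm:ap} has a bounded radial maximal function on closed sets of measure arbitrarily close to $1$. So the Breuer--Simon theorem has no analogue in which the arc is replaced by a set of positive measure.

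Multiplication by $(1-z^N)^{-1}$ is a familiar device in $L^p$, $p<1$, in connection with Aleksandrov's decomposition $L^p=H^p+\overline{H^p}$~\cite{Al}. We apply it to differences of Riesz products. The constant in Theorem~\ref{thm:weak} is the one in the Hru\v{s}\v{c}\"ev--Vinogradov formula~\cite{HV} for the distribution function of a Cauchy transform.

\subsubsection{Proof of Theorem~\ref{thm:ap}}

We look for a series of trigonometric polynomials which converges to $0$ coefficientwise and to $-1$ almost everywhere, and periodize its terms.

We may assume that $\omega(\la)\le\log(e+\la)$. Fix $1=\la_0<\la_1<\ldots$ tending to $\infty$ with $\omega(\la_k)\ge(k+1)^2$. Put $\sigma_0=1$ and
\[
\sigma_k(e^{\ii\theta})=\prod_{j=1}^{J_k}\bigl(1+2^{-k}\cos 4^j\theta\bigr), \qquad k\ge1.
\]
Then $\sigma_k\ge0$, $\widehat\sigma_k(0)=1$, and $|\widehat\sigma_k(n)|\le2^{-k-1}$ for $n\ne0$. For fixed $k$, these products tend to zero a.e.\ as $J_k\to\infty$~\cite[Chapter~V, \S7]{Zyg}, while their square roots are bounded in $L^2(m)$. So we can choose $J_k$ with
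\[
\int_\bT\sigma_k^{1/2}\dd m\le 2^{-k}/\la_k .
\]

Apply Lemma~\ref{lemma:per} to $\psi_k=\sigma_k-\sigma_{k-1}$ with a large enough $N_k$, and denote the resulting objects by $b_k$ and $u_k$. Since $\max|b_k|\le2^{1-k}$, the sequence $a=\sum_{k\ge1}b_k$ is a uniform limit of periodic sequences. For every $n$,
\[
\sum_{k\ge1}\widehat\psi_k(n)=\lim_{k\to\infty}\widehat\sigma_k(n)-\widehat\sigma_0(n)=0,
\]
so that $a=\sum_k(b_k-\widehat\psi_k)$ pointwise. Also $\sum_k\int u_k^{1/2}\dd m<\infty$, and convergence in $H^{1/2}$ implies convergence of the Taylor coefficients. Therefore,
\[
f_+=\sum_{k\ge1}\frac{z^{N_k}\psi_k}{1-z^{N_k}}, \qquad
f_-=\sum_{k\ge1}\frac{\psi_k}{1-z^{N_k}},
\]
with convergence in $H^{1/2}(\bD_\pm)$. Subtracting the boundary values, we get, in $L^{1/2}(m)$,
\[
f_+-f_-=-\sum_{k\ge1}\psi_k=1-\lim_{k\to\infty}\sigma_k=1.
\]

Estimate~\eqref{eq:distr} is trivial for $\la<1$. Let $\la_J\le\la<\la_{J+1}$. Since $\int|\psi_k|\dd m\le2$,
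\[
m\Bigl\{\sum_{k\le J+1}u_k>\frac\la2\Bigr\}
\le\sum_{k\le J+1}m\Bigl\{u_k>\frac{\la}{2(J+1)}\Bigr\}
\le\frac{4(J+1)^2}{\la}\le\frac{4\omega(\la)}\la .
\]
For the remaining terms, we have
\[
m\Bigl\{\sum_{k\ge J+2}u_k>\frac\la2\Bigr\}
\lesssim\sum_{k\ge J+2}\int_\bT u_k^{1/2}\dd m
\lesssim\sum_{k\ge J+1}\frac{2^{-k}}{\la_k}\le\frac1\la .
\]
This proves~\eqref{eq:distr}. In particular, the boundary values belong to $L^p(m)$ for all $p<1$, and Smirnov's theorem gives $f_\pm\in H^p(\bD_\pm)$. \hfill$\Box$

\subsubsection{Proof of Theorem~\ref{thm:weak}}

Let $c(\zeta)=\lim_{N\to\infty}N^{-1}\sum_{n=1}^Na(n)\zeta^n$, $\zeta\in\bT$, be the Bohr coefficients of $a$. Then
\begin{equation}\label{eq:blowup}
\eps f_+(\zeta e^{-\eps w})\to c(\zeta)/w, \qquad \eps\downarrow0,
\end{equation}
locally uniformly in $\{\operatorname{Re}w>0\}$. Indeed, this is immediate for $a(n)=\xi^n$, $\xi\in\bT$. It passes to uniform limits of linear combinations, because the left-hand side is bounded by $\eps\sup|a|/(1-e^{-\eps\operatorname{Re}w})$.

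Since $f_+$ is in the Smirnov class, for $r<1$ and small $\eps$ we have
\[
\int_\bT\log_+|\eps f_+(rt)|\dd m(t)\le\int_\bT\log_+|\eps f_+|\dd m
=\int_{1/\eps}^\infty m\{|f_+|>\la\}\,\frac{{\rm d}\la}\la\le A\eps .
\]
Fix $s>0$ and distinct points $\zeta_1,\ldots,\zeta_J$. Take $r=e^{-\eps s}$, and restrict the first integral to the arcs $\{\zeta_je^{-\ii\eps y}\colon|y|\le|c(\zeta_j)|\}$, which are disjoint for small $\eps$. Dividing by $\eps$ and using~\eqref{eq:blowup}, we obtain
\[
\frac1{2\pi}\sum_{j=1}^J\int_{|y|\le|c(\zeta_j)|}\log_+\frac{|c(\zeta_j)|}{|s+\ii y|}\dd y\le A.
\]
Letting $s\to0$ gives $\sum_j|c(\zeta_j)|\le\pi A$. Thus the Bohr series of $a$ converges absolutely. By the uniqueness theorem for almost periodic sequences, $a(n)=\sum_\zeta c(\zeta)\bar\zeta^{\,n}$, which is the assertion. \hfill$\Box$

\section{Rapid rational approximation on the boundary}

The jump found in Theorem~\ref{thm:ap} cannot occur for Gonchar's method, for the following reason.

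\begin{theorem}\label{thm:boundary}
Let $f$ be meromorphic in $\bD_+$ and have finite angular limits on a measurable set $E\subset\bT$. Let $K\subset\bD_+$ be a closed disk free of poles of $f$. Suppose that $p_n$, $q_n$ are polynomials of degree at most $2n$ such that $\|q_n\|=1$ and
\[
\max_K|q_nf-p_n|^{1/n}\to0.
\]
Then $p_n/q_n\to f$ in measure on $E$.
\end{theorem}

\begin{corollary}\label{cor:jump}
Let $f_-$ be a Gonchar continuation of $f_+$. Then their angular limits coincide a.e.\ on the set where both exist and are finite. If $f_+$ has a pseudocontinuation $g$, and $f_-$ has finite angular limits on a set of positive measure, then $f_-=g$.
\end{corollary}

\begin{corollary}\label{cor:pade}
Let $f$, $E$, $K$ be as in Theorem~\ref{thm:boundary}, with $K$ centered at the origin. Suppose that $\max_K|f-r_n|^{1/n}\to0$ for some rational functions $r_n$ of degree at most $n$. Then the diagonal Pad\'e approximants of $f$ converge to $f$ in measure on $E$.
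\end{corollary}

For such functions, Gonchar~\cite{G72} proved that the Pad\'e approximants converge in measure inside the domain of existence. Gammel and Nuttall~\cite{GN} proved convergence beyond the natural boundary for series of simple fractions with very rapidly decreasing coefficients. Corollary~\ref{cor:pade} concerns the boundary itself, and assumes no representation of $f$.

\medskip\noindent{\em Proof of Corollary~\ref{cor:jump}}:
Write $r_n=p_n/q_n$ with $\|q_n\|=1$, so that $|q_nf_+-p_n|\le|f_+-r_n|$ on $K_+$. By Theorem~\ref{thm:boundary}, $r_n\to f_+$ in measure on the set where $f_+$ has finite angular limits. The change of variable $z\mapsto1/z$ gives the same for $f_-$. The last assertion follows from the Luzin--Privalov theorem applied to $f_--g$. \hfill$\Box$

\medskip\noindent{\em Proof of Corollary~\ref{cor:pade}}:
Let $r_n=P/Q$ with $\|Q\|=1$. The $n$-th Pad\'e approximant is $p/q$, where $\deg p,\deg q\le n$, $\|q\|=1$,  and $qf-p=O(z^{2n+1})$. The function $Q(qf-p)$ is $O(z^{2n+1})$, and it differs from $q(Qf-P)$ by a polynomial of degree at most $2n$. So it is a Taylor remainder of $q(Qf-P)$, and Cauchy's estimates give
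\[
\max_{\frac12K}|Qqf-Qp|\le\max_K|f-r_n|.
\]
By~\eqref{eq:mahler}, $\|Qq\|\ge4^{-n}$. Hence, after normalization, Theorem~\ref{thm:boundary} applies to $Qp$ and $Qq$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:boundary}}

The smallness on $K$ propagates to a distance $o(1/n)$ from $E$. The following lemma covers the remaining distance. It is a crude form of a known bound for the variation of rational functions, cf.~\cite{Sp}.

\begin{lemma}\label{lemma:var}
Let $A$ be a rational function of degree at most $d$ with $|A|\le1$ in $\bD_+$. Then
\[
\int_\bT|A(t)-A(rt)|\dd m(t)\le2d(1-r), \qquad 0<r<1.
\]
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lemma:var}}:
On $\bT$, each of the functions $\operatorname{Re}A$ and $\operatorname{Im}A$ coincides with a rational function of degree at most $2d$. So it is constant or takes each value at most $2d$ times, and its variation does not exceed $4d$. Thus $\int_\bT|A'|\dd m\le8d/(2\pi)\le2d$. The same bound holds for the means of $|A'|$ over smaller circles, and we integrate it in the radius. \hfill$\Box$

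\subsubsection{Normalization}

Fix $\rho<1$ with $K\subset\{|z|<\rho\}$. By the Fej\'er--Riesz theorem, $|p_n|^2+|q_n|^2=|s_n|^2$ on $\bT$, where $s_n$ is a polynomial of degree at most $2n$ without zeros in $\bD_+$. The rational functions $A_n=p_n/s_n$ and $B_n=q_n/s_n$ satisfy $|A_n|^2+|B_n|^2=1$ on $\bT$. Hence they have no poles in the closed disk and are bounded there by $1$.

If $|w|\ge1$, $|z|\le\rho$, and $|t|=1$, then $|z-w|\ge\frac12(1-\rho)|t-w|$. Since $\|s_n\|\ge1$, this yields $|s_n|\ge(\frac12(1-\rho))^{2n}$ on $K$. Therefore,
\begin{equation}\label{eq:small}
\max_K|B_nf-A_n|\le e^{-nT_n} \quad\text{with}\quad T_n\to\infty .
\end{equation}

\subsubsection{The sawtooth domain}

For $t\in\bT$, let $\Gamma_t$ be the interior of the convex hull of $t$ and $\{|z|\le\rho\}$. Given integers $j, M\ge2$, let $\Pi$ be the monic polynomial whose zeros are the poles of $f$ in $\{|z|\le1-1/j\}$, counted with multiplicities, and let
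\[
F=\bigl\{t\in\bT\colon\sup\nolimits_{\Gamma_t}|\Pi f|\le M\bigr\}.
\]
These countably many closed sets cover $E$. So it suffices to prove convergence in measure on $E\cap F$ for each non-empty $F$.

The set $\Omega=\bigcup_{t\in F}\Gamma_t$ is a Jordan domain with rectifiable boundary, and $\partial\Omega\cap\bT=F$. Let $h$ be the harmonic measure of $\partial K$ in $\Omega\setminus K$. We claim that
\begin{equation}\label{eq:hm}
\liminf_{r\to1}\frac{h(rt)}{1-r}>0 \quad\text{for a.e. }t\in F.
\end{equation}

Let $\Psi$ map $\bD_+$ conformally onto $\Omega$ and send $0$ to the center of $K$. By the maximum principle, $h(\Psi(z))\ge c\log(1/|z|)$ outside $\Psi^{-1}(K)$, with some $c>0$. By the Riesz--Privalov theorem~\cite[Section~6.3]{Pom}, $\Psi'\in H^1$, and $\Psi$ preserves boundary sets of zero length. Thus almost every $t\in F$ equals $\Psi(s)$ for a point $s\in\bT$ at which $\Psi'$ has a finite non-zero angular limit. For $|\gamma|<\pi/2$ and $\eps\downarrow0$,
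\[
\Psi\bigl(s(1-\eps e^{\ii\gamma})\bigr)=t-\eps e^{\ii\gamma}s\Psi'(s)+o(\eps).
\]
All these points lie in $\bD_+$, whence $s\Psi'(s)=t|\Psi'(s)|$. Taking $\gamma=0$ and $\eps=(1-r)/|\Psi'(s)|$, we get a point at distance $o(1-r)$ from $rt$ at which $h\ge c\eps$. For $r$ close to $1$, the open disk of radius $\rho(1-r)$ centered at $rt$ lies in $\Gamma_t\setminus K$. So~\eqref{eq:hm} follows from Harnack's inequality.

\subsubsection{Passing to the circle}

The functions $G_n=\Pi\cdot(B_nf-A_n)$ are analytic in $\Omega$ and bounded there by $M'=M+\|\Pi\|$. Put $x_n=1-1/(n\sqrt{T_n})$. By~\eqref{eq:small}, \eqref{eq:hm}, and the two-constants theorem,
\[
|G_n(x_nt)|\le M'\exp\bigl(-nT_nh(x_nt)\bigr)\to0 \quad\text{for a.e. }t\in F.
\]
Next, $f(x_nt)\to f(t)$ on $E$. Since $n(1-x_n)\to0$, Lemma~\ref{lemma:var} shows that $A_n(x_nt)-A_n(t)$ and $B_n(x_nt)-B_n(t)$ tend to zero in $L^1(m)$. As $\Pi$ has no zeros on $\bT$, we conclude that $B_nf-A_n\to0$ in measure on $E\cap F$.

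Finally, at the points of $E\cap F$ where $|B_nf-A_n|\le\frac12$, we have $1\le|A_n|+|B_n|\le(1+|f|)|B_n|+\frac12$, and therefore
\[
|f-A_n/B_n|\le2(1+|f|)\,|B_nf-A_n|.
\]
This proves the theorem. \hfill$\Box$

\section{Poincar\'e series with nearly exponential decay}

Corollary~\ref{cor:jump} says nothing about a Gonchar continuation which has angular limits almost nowhere. Such continuations occur already for Poincar\'e series, and the next theorem determines the rates of decay which allow them.

\begin{theorem}\label{thm:poincare}
Denote by $f_\pm$ the sums of the series~\eqref{eq:poincare} in $\bD_\pm$.

\smallskip\noindent{\bf (A)} Suppose that
\[
\liminf_{n\to\infty}\Bigl(\sum_{j>n}|c_j|\Bigr)^{1/n}<1.
\]
If $f_+$ has a Gonchar continuation $\Phi$, then $\Phi=f_-$.

\smallskip\noindent{\bf (B)} For every positive sequence $\alpha_n\to0$, there exists a series~\eqref{eq:poincare} with
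\[
\sum_{j\ge n}|c_j|=O(e^{-\alpha_nn})
\]
such that $f_+$ has a Gonchar continuation $\Phi\ne f_-$.
\end{theorem}

Part (B) shows that Gonchar's method is compatible with neither of the other two. Together with Theorem~\ref{thm:ap}, it answers the compatibility question for all three pairs.

Part (A) is close to the uniqueness theorems of Gonchar and Beurling for Borel series. For these, and for Wolff's example of a non-trivial series of simple fractions with poles in $\bD_-$ which vanishes in $\bD_+$, see~\cite[Chapter~4]{RS}. A non-trivial Poincar\'e series cannot vanish in $\bD_+$. In (B), the function $f_+$ determines its series, but its rapid rational approximants converge outside to a different function.

\subsection{Proof of (A)}

Let $r_n=p_n/q_n$, $\|q_n\|=1$, be the approximants. The polynomials $p_n$ are bounded on $K_+$, so $p_n$ and $q_n$ grow at most exponentially in $n$ on each compact subset of the plane. By the two-constants theorem, $|q_nf_+-p_n|^{1/n}\to0$ locally uniformly in $\bD_+$, and $|q_n\Phi-p_n|^{1/n}\to0$ locally uniformly in $\{1<|z|<\infty\}$ off the poles of $\Phi$.

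Fix $\alpha>0$ such that $\sum_{j>n}|c_j|\le e^{-\alpha n}$ for infinitely many $n$, and consider only these $n$. Suppose that $\Phi\ne f_-$. Choose $0<x<\alpha/4$ so that $\Phi-f_-$ has neither zeros nor poles on $\{|z|=e^x\}$, and denote by $\|\cdot\|_\pm$ the maximum of the modulus on $\{|z|=e^{\pm x}\}$. Let $S_n$ be the $n$-th partial sum of~\eqref{eq:poincare}, and put
\[
Q_n=q_n\prod_{j\le n}(1-\bar\zeta_jz), \qquad D_n=Q_n(S_n-r_n).
\]
These are polynomials of degree at most $2n$. We have $|S_n-f_+|\le Ce^{-\alpha n}$ on the inner circle and, for large $n$, $|S_n-\Phi|\ge c>0$ on the outer one. Hence, with some $\delta_n$ satisfying $\delta_n^{1/n}\to0$,
\[
c\|Q_n\|_+-\delta_n\le\|D_n\|_+\le e^{4xn}\|D_n\|_-
\le e^{4xn}\bigl(Ce^{-\alpha n}\|Q_n\|_++\delta_n\bigr).
\]
It follows that $\|Q_n\|_+^{1/n}\to0$. On the other hand, \eqref{eq:mahler} gives $\|Q_n\|_+\ge\|Q_n\|\ge4^{-n}$, a contradiction. \hfill$\Box$

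\subsection{Proof of (B)}

The Cauchy transform of the measure $\frac12\bar t\,m$ vanishes in $\bD_+$, but not in $\bD_-$. We replace this measure by atoms, working on one short arc at a time. Each replacement changes the Cauchy transform in $\bD_+$ by a function close to a small rational function whose poles cluster near that arc. The clustering is what produces rapid approximation of every degree.

\subsubsection{One step}

\begin{lemma}\label{lemma:step}
Let $L\ge100$ and $n\ge1$ be integers, let $\zeta\in\bT$, and let $P$ be a trigonometric polynomial of degree at most $n$ with $\|P\|\le1$. Then there exist a trigonometric polynomial $\chi$, a measure $\sigma$, a rational function $R$, and a function $v$ analytic in the closed unit disk with the following properties.
\begin{itemize}
\item[{\rm (a)}] $\deg\chi\le L^4n$, $0\le\chi\le1$ on $\bT$, and $1-\chi(\zeta e^{\ii\theta})\le e^{-n}$ for $|\theta|\le2/L$.
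\item[{\rm (b)}] $\sigma$ is supported by the roots of unity of order $L^6n$, its total variation is at most $\|P\|/L$, and $|\widehat\sigma(-1)-\widehat{P\chi}(-1)|\le e^{-n}$.
\item[{\rm (c)}] $R=\sum_ib_i/(z-z_i)$, with at most $2L^6n$ terms, where $|z_i|\ge1$, $|z_i-\zeta|\le5/L$, and $\sum_i|b_i|\le e^{2n}$.
\item[{\rm (d)}] $|R(z)|\le e^{-Ln}$ for $|z|\le e^{-1/L}$ and for $|z|\ge e^{1/L}$.
\item[{\rm (e)}] $R=\cC\sigma-\cC(P\chi\,m)+v$ in $\bD_+$, and $\sum_{i\ge s}|\widehat v(i)|\le e^{-n-s/(2L^4)}$ for all $s\ge0$.
\end{itemize}
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lemma:step}}:
Put $l=L^4n$, $N=L^6n$, and $\rho=\exp(L^{-4})$, and let $I_j=\{\zeta e^{\ii\theta}\colon|\theta|\le j/L\}$. Using the de la Vall\'ee Poussin kernel $\kappa$, define
\[
\kappa(z)=\binom{2l}{l}^{-1}(z+2+z^{-1})^l, \qquad
\chi(z)=\int_{I_3}\kappa(z\bar t\,)\dd m(t), \qquad u=P\chi .
\]
On $\bT$, the kernel is non-negative and has mean $1$. If $z=e^{x+\ii\theta}$ with $0\le x\le L^{-4}$ and $1/L\le|\theta|\le\pi$, then
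\[
\tfrac14|z+2+z^{-1}|=\cos^2\tfrac\theta2+\sinh^2\tfrac x2\le1-\frac1{5L^2},
\]
so that $|\kappa(z)|\le(2l+1)e^{-L^2n/5}\le e^{-3Ln}$. This gives (a). Since $|P|\le\rho^n\le e^n$ on $\{|z|=\rho\}$, it also gives
\begin{equation}\label{eq:far}
|u(t)|,\ |u(\rho t)|\le e^{-2Ln}, \qquad t\in\bT\setminus I_4 .
\end{equation}
Furthermore, $\deg u\le n+l\le N/2$ and $\|u\|\le1$, whence
\begin{equation}\label{eq:growth}
|u(z)|\le\max\bigl(|z|,|z|^{-1}\bigr)^{n+l}.
\end{equation}

Below, $\xi$ runs over the $N$-th roots of unity. Comparing the principal parts, we see that
\begin{equation}\label{eq:fractions}
u(z)\Bigl(\frac1{1-z^N}-\frac1{1-(z/\rho)^N}\Bigr)
=\frac1N\sum_\xi\Bigl(\frac{u(\xi)}{1-z/\xi}-\frac{u(\rho\xi)}{1-z/(\rho\xi)}\Bigr),
\end{equation}
because the left-hand side vanishes at $0$ and at $\infty$. Let $R$ be the part of the right-hand side corresponding to $\xi\in I_4$, and let
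\[
\sigma=\frac1N\sum_{\xi\in I_4}u(\xi)\delta_\xi .
\]
We have $N^{-1}\sum_\xi\chi(\xi)=m(I_3)<1/L$ and $N^{-1}\sum_\xi\xi u(\xi)=\widehat u(-1)$. Together with~\eqref{eq:far}, this proves (b). By~\eqref{eq:growth}, the moduli of the residues of $R$ add up to at most $1+\rho^{n+l+1}\le e^{2n}$, which proves (c).

To check (d), note that the left-hand side of~\eqref{eq:fractions} is bounded by $4|z|^{N/2}$ for $|z|\le e^{-1/L}$, and by $4\rho^N|z|^{-N/2}$ for $|z|\ge e^{1/L}$. Both bounds are less than $e^{-2Ln}$. For these $z$, the quantities $|1-z/\xi|$ and $|1-z/(\rho\xi)|$ are at least $1/(2L)$. So, by~\eqref{eq:far}, the terms with $\xi\notin I_4$ contribute at most $4Le^{-2Ln}$, and (d) follows.

It remains to prove (e). Put
\[
V(z)=\frac1N\sum_\xi\frac{u(\rho\xi)}{1-z/(\rho\xi)},
\]
and let $V_1$ be the part of this sum with $\xi\notin I_4$. The identity in (e) holds with $v=\cC(u\,m)-V+V_1$. By~\eqref{eq:far}, the $i$-th Taylor coefficient of $V_1$ is bounded by $e^{-2Ln}\rho^{-i}$. The $i$-th Taylor coefficient of $V$ equals
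\[
\frac{\rho^{-i}}N\sum_\xi u(\rho\xi)\xi^{-i}=\widehat u(i)+\sum_{j\ge1}\widehat u(i-jN)\rho^{-jN}.
\]
At most one term of the last sum is non-zero, and for that term $jN\ge\max(N,i-N/2)\ge N/4+i/2$. Since $\rho^{-N/4}=e^{-L^2n/4}\le e^{-2Ln}$, we obtain $|\widehat v(i)|\le2e^{-2Ln}\rho^{-i/2}$. Hence
\[
\sum_{i\ge s}|\widehat v(i)|\le8L^4e^{-2Ln}\rho^{-s/2}\le e^{-n}\rho^{-s/2},
\]
as required. \hfill$\Box$

\subsubsection{The iteration}

The steps $k=1,2,\ldots$ are grouped into consecutive {\em rounds}. A round with parameter $L$ consists of $2L$ steps. During these steps $L_k=L$, and the point $\zeta$ of Lemma~\ref{lemma:step} runs through the roots of unity of order $2L$. The first round has $L=100$. From one round to the next, $L$ stays the same or increases by $1$, and $L_k\to\infty$ at a rate specified below.

Put $n_0=n_1=10$, $n_{k+1}=L_k^6n_k$, and $w_1(t)=\frac12\bar t$. Given the function $w_k$ on $\bT$, let $P_k$ be its Fourier partial sum of order $n_k$. Lemma~\ref{lemma:step}, applied with $L_k$, $n_k$, and $P_k$, produces $\chi_k$, $\sigma_k$, $R_k$, and $v_k$. We set
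\begin{equation}\label{eq:w}
w_{k+1}=w_k-P_k\chi_k+v_k .
\end{equation}

We must check inductively that $\|P_k\|\le1$. For $j<k$, we have $\deg(P_j\chi_j)\le n_k$ and $n_k/(2L_j^4)\ge n_{k-1}$. So only the functions $v_j$ contribute to $w_k-P_k$, and (e) gives $|w_k-P_k|\le e^{-n_{k-1}}$. Therefore,
\begin{equation}\label{eq:contract}
|w_{k+1}|\le(1-\chi_k)|w_k|+2e^{-n_{k-1}} .
\end{equation}
Thus $|w_k|\le\frac12+2\sum_{j\ge0}e^{-n_j}<\frac34$ and $\|P_k\|\le1$ at every step.

\subsubsection{The decay of the coefficients}

Consider a round beginning at step $k$. By (a), at each point of $\bT$ one of the factors $1-\chi_j$ of this round is at most $e^{-n_k}$. So~\eqref{eq:contract} yields
\[
\max_\bT|w_j|+\|P_j\|\lesssim e^{-n_{k-1}} \quad\text{for all steps $j$ after this round}.
\]
In particular, $w_j\to0$ uniformly. By (b), the variations of the measures $\sigma_j$ of the next round add up to $\lesssim e^{-n_{k-1}}$. Summing over the later rounds, we get the same bound for all the measures $\sigma_j$ built after the round beginning at step $k$.

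Hence $\nu=\sum_k\sigma_k$ is a finite discrete measure. Write $\nu=\sum_jc_j\delta_{\zeta_j}$, listing successively the $n_{k+1}$ terms of each $\sigma_k$, including the zero ones. Suppose that the $n$-th term comes from a round with parameter $L$, and that the preceding round began at step $k$. Then
\[
n\le2n_{k'+1}\le A(L)\,n_{k-1}, \qquad A(L)=2L^{6(4L+1)},
\]
where $k'<k+4L$ is the step producing this term. Consequently,
\[
\sum_{j\ge n}|c_j|\lesssim e^{-n_{k-1}}\le e^{-n/A(L)} .
\]

Now we fix the growth of $L$. We pass from $L$ to $L+1$ at the end of a round as soon as $\alpha_n\le1/A(L+1)$ for all $n$ exceeding the number of terms listed so far. Then $L_k\to\infty$, and $\sum_{j\ge n}|c_j|=O(e^{-\alpha_nn})$. Collecting equal points $\zeta_j$ at their first occurrence and deleting zero terms does not increase these tails. We take $f_\pm=\cC\nu|_{\bD_\pm}$.

\subsubsection{The function $\Phi$}

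By (c) and (d), the series $\Phi=\sum_kR_k$ defines a function analytic in $\bD_+$ and meromorphic in $\bD_-$. It converges uniformly on $K=\{|z|\le\frac12\}\cup\{|z|\ge2\}$. By (e) and~\eqref{eq:w}, in $\bD_+$ we have
\[
\sum_{j<k}R_j=\sum_{j<k}\cC\sigma_j+\cC(w_k\,m)-\cC(w_1\,m).
\]
The last term vanishes in $\bD_+$, and $w_k\to0$. So $\Phi=f_+$ in $\bD_+$.

On the other hand, $\widehat v_k(-1)=0$, so~\eqref{eq:w} gives $\sum_k\widehat{P_k\chi_k}(-1)=\widehat w_1(-1)=\frac12$. By (b), $|\widehat\nu(-1)-\frac12|<0.01$. Thus the coefficient of $1/z$ in the expansion of $f_-$ at infinity has modulus greater than $0.49$. By (d), $|\Phi|<0.01$ for $|z|\ge2$, so the corresponding coefficient of $\Phi$ has modulus at most $0.02$. Hence $\Phi\ne f_-$ in $\bD_-$.

Finally, we show that $\Phi$ admits rapid approximation on $K$. Given an integer $s\ge10$, choose $k$ with $n_k\le s<n_{k+1}$, and let $\zeta$ be the point used at step $k$. The sum $\sum_{j<k}R_j$ has degree at most $3n_k\le3s$. Add to it the rational function of degree at most $s$ obtained from $R_k$ by replacing each fraction $1/(z-z_i)$ with
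\[
\sum_{0\le p<s}\frac{(z_i-\zeta)^p}{(z-\zeta)^{p+1}} .
\]
Since $|z-\zeta|\ge\frac12$ on $K$, properties (c) and (d) show that the resulting function $r$, of degree at most $4s$, satisfies
\[
\max_K|\Phi-r|\le4e^{2n_k}\Bigl(\frac{10}{L_k}\Bigr)^s+\sum_{j>k}e^{-L_jn_j}
\le4\Bigl(\frac{10e^2}{L_k}\Bigr)^s+2e^{-L_ks}.
\]
Take $s=\lfloor n/4\rfloor$ and recall that $L_k\to\infty$. We obtain rational functions $r_n$ of degree at most $n$ with $\max_K|\Phi-r_n|^{1/n}\to0$. Thus $\Phi|_{\bD_-}$ is a Gonchar continuation of $f_+$, and (B) is proved. \hfill$\Box$

\end{document}
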